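# EXISTENCE OF CHAOTIC BEATS IN A DRIVEN MEMRISTIVE CHUA'S CIRCUIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic beats have been reported in several driven circuits on the strength of simulations. We prove that they occur in the memristive Chua's circuit with a single sinusoidal drive. For a set of parameters of positive Lebesgue measure, an open set of initial states produces beats whose amplitude collapses almost completely. A subset of these states, again of positive measure, has a positive Lyapunov exponent. In a second, open range of parameters, the heights of the beats can be made to follow an arbitrary prescribed sequence. Both results hold under explicit inequalities on the linear elements, which are satisfied by the values used in the original numerical study. The mechanism is a nearly tangential switching of the memristor at the crest of a beat. No computer assistance is used.

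## 1. Introduction

Two oscillations of neighbouring frequencies add up to a carrier whose amplitude slowly collapses and revives. In a nonlinear system such beats are called *chaotic* when the motion has a positive Lyapunov exponent. They were first reported in coupled Kerr and Duffing oscillators [Grygiel & Szlachetka, 2002], and then in coupled or doubly driven Chua-type circuits [Cafagna & Grassi, 2004; 2005]. Ahamed *et al.* [2011] reported them in a memristive Chua's circuit with only one drive. Ahamed & Lakshmanan [2013] later reported hyperchaotic beats in a memristive Murali–Lakshmanan–Chua circuit and attributed them to grazing. In these works the chaos is inferred from simulation, and we know of no proof that chaotic beats occur.

Rigorous results are available for other kinds of chaos. Horseshoes have been established in autonomous Chua's and memristor circuits [Galias, 1997; Muthuswamy, 2009], but a horseshoe may attract only a null set of initial states. Chaos on a set of positive measure follows from the rank one theory of Wang & Young [2008]. That theory has been applied to a Chua's circuit kicked by pulses [Wang & Oksasoglu, 2005] and to forced homoclinic loops [Wang & Ott, 2008]. Caby [2026] obtains such chaos in the Rössler system. For sinusoidally driven memristor circuits, Innocenti *et al.* [2019] predict period doubling by an approximate method. Chaos near resonant grazing of weakly damped impact oscillators is observed numerically by Goodman & Simpson [2026].

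Here we prove that the circuit equations of Ahamed *et al.* [2011] have chaotic beats, for memristor and drive parameters different from theirs. Section 2 specifies the memristor, and Sec. 3 separates the motion into forced and self-oscillatory parts. Section 4 states the two theorems. Their mechanisms and proofs are given in Secs. 5 and 6, and Sec. 7 concludes.

## 2. The Memristor

A flux controlled memristor [Chua, 1971] relates the charge $q$ to the flux $w$. We use the active three segment characteristic of Itoh & Chua [2008], with $q(0)=0$ and memductance

$$
W(w)=q'(w)=\begin{cases}a-\xi,&|w|\le 1\quad(\text{OFF}),\\ b-\xi,&|w|>1\quad(\text{ON}),\end{cases}
\qquad 0<a<b,\quad \xi>0 .
$$

Only the two differences matter. Every pair $a-\xi<b-\xi$ is realised by taking $\xi$ large.

## 3. Dynamics of the Driven Memristive Chua's Circuit

### 3.1. Circuit equations and a conserved quantity

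The normalized equations, with $\alpha,\beta,\gamma,f,\omega>0$, are

$$
\dot x=\alpha(y-x-W(w)x),\quad \dot y=x-y+z,\quad \dot z=-\beta y-\gamma z-f\sin\omega t,\quad \dot w=x. \tag{1}
$$

We pass to flux–charge variables, following Corinto & Forti [2016]. Put $\kappa(w)=\alpha(w+q(w))$ and

$$
Y=\frac{x+\kappa(w)}{\alpha},\qquad Z=y-w+Y,\qquad C=z+\beta Y+\gamma Z-\frac f\omega\cos\omega t .
$$

This change of variables is piecewise affine and bi-Lipschitz. Differentiation gives $\dot Y=y$, $\dot Z=z$ and $\dot C=0$, so that

$$
\dot w=\alpha Y-\kappa(w),\qquad \dot Y=w-Y+Z,\qquad \dot Z=-\beta Y-\gamma Z+C+\frac f\omega\cos\omega t. \tag{2}
$$

Since $C$ is conserved, one of the four Lyapunov exponents of (1) is zero. The exponents reported by Ahamed *et al.* [2011] are $0.000586$, $-0.255$, $-0.265$ and $-21.9$. Only the first can represent this zero, so that spectrum does not certify chaos.

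### 3.2. Forced and self-oscillatory components

Set

$$
k=\alpha(1+b-\xi),\qquad M=\alpha(b-a),\qquad g=1+\gamma .
$$

The slope of $\kappa$ is $k$ in the ON state and $k-M$ in the OFF state. The characteristic polynomial of the ON state and its Hurwitz determinant are

$$
\chi_k(\rho)=(\rho+k)(\rho^2+g\rho+\beta+\gamma)-\alpha(\rho+\gamma),
$$
$$
H(k)=gk^2+(g^2-\alpha)k+g(\beta+\gamma)-\alpha .
$$

We assume the following.

**(H)** *$H$ has two distinct real roots, and the smaller root $k_*$ satisfies $k_*+g>0$ and $k_*g+\beta+\gamma-\alpha>0$.*

For $k$ near $k_*$ the roots of $\chi_k$ are then $-\lambda<0$ and $\nu,\bar\nu$, where $\nu=\sigma+i\Omega$. At $k_*$ we have $\sigma=0$, $\lambda=k_*+g$ and $\Omega^2=k_*g+\beta+\gamma-\alpha$. Define

$$
r=\frac{\nu^2+g\nu+\beta+\gamma}{\chi_k'(\nu)}=-\frac{d\nu}{dk},\qquad \mu=-2\operatorname{Re}r=2\frac{d\sigma}{dk}.
$$

The identity $H=-2\sigma((\lambda-\sigma)^2+\Omega^2)$ shows that, at $k_*$,

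$$
\mu=-\frac{H'(k_*)}{\lambda^2+\Omega^2}>0 .
$$

Let

$$
A=\frac{\alpha f}{\omega|\chi_k(i\omega)|},\qquad v=\frac{w-1}{A},\qquad \eta=\frac2A,\qquad \mathcal N_\eta(v)=\max(-\eta,\min(v,0)).
$$

System (2) is the linear system valid for $w>1$, with the term $AM\mathcal N_\eta(v)$ added to its first equation. Subtract the periodic solution of the linear system and expand the remainder in eigenvectors. The residues of the $(1,1)$ entry of the resolvent are $r$, $\bar r$ and $1+\mu$. After a shift of time we obtain the exact equations

$$
\begin{gathered}
v=m-\cos\omega t+\operatorname{Re}\zeta+s,\\
\dot\zeta=\nu\zeta+2rI,\qquad \dot s=-\lambda s+(1+\mu)I,\qquad I=M\mathcal N_\eta(v).
\end{gathered}\tag{3}
$$

Here $m$ is a nonconstant affine function of $C$, $\zeta\in\mathbb C$ is the self-oscillation, and $s\in\mathbb R$ is a damped mode. Solutions of (3) with $I$ set to zero will be called *free*. The voltage $y=w-Y+Z$ is

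$$
y=\frac A\alpha\operatorname{Re}\left[-i\omega(k+i\omega)e^{i\omega t}+\nu(k+\nu)\zeta+\lambda(\lambda-k)s\right]. \tag{4}
$$

For $\omega$ near $\Omega$ and small $s$, the envelope of $y$ thus beats between values nearly proportional to $\bigl|1-|\zeta|\bigr|$ and $1+|\zeta|$.

## 4. Existence of Chaotic Beats

**Theorem 1 (observable chaotic beats).** *Assume (H) and let $\varepsilon_0>0$. There are an even integer $n>1/\varepsilon_0$ and a set of parameters $(a-\xi,b-\xi,f,\omega)$ of positive Lebesgue measure, for each of which (1) has an open set $\mathcal U\subset\mathbb R^4$ of initial states with the following properties.*

*(i) Every solution starting in $\mathcal U$ is bounded and satisfies, for all later times,*

$$
\left|\frac{y(t)}{y_0}-\cos(\omega_bt+\varphi_b)\cos(\omega_ct+\varphi_c)\right|<\varepsilon_0,\qquad \omega_b=\frac{\omega}{n+1},\quad \omega_c=n\omega_b,
$$

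*where $y_0>0$, $\varphi_b$ and $\varphi_c$ are constants. The memristor switches in every beat.*

*(ii) The largest Lyapunov exponent is positive on a subset of $\mathcal U$ of positive Lebesgue measure.*

In Theorem 1 the chaotic part of the envelope is small. The second theorem gives irregularity of a fixed size.

**Theorem 2 (prescribed beats).** *Assume (H), and assume that at $k_*$*

$$
(1+\mu)e^{-2\pi\lambda/\Omega}<\mu . \tag{5}
$$

*For every sufficiently small $\Delta>0$ and every $\varepsilon_0\in(0,\Delta/4)$ there is $\varepsilon_1>0$ with the following property. Let*

$$
f>0,\qquad 0<|\omega-\Omega(k)|<\varepsilon_1,\qquad 0<k-k_*<\varepsilon_1|\omega-\Omega(k)|,
$$

*and let $M$ be sufficiently large, locally uniformly in $(k,\omega,f)$. Then for every sequence $R_1,R_2,\ldots$ in $[1-2\Delta,1-\Delta]$ there is a bounded solution of (1) with infinitely many OFF intervals. Between the $j$-th of these and the next, $|\zeta|$ grows exponentially from within $\varepsilon_0$ of $R_j$ to within $\varepsilon_0$ of $1$.*

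For the values $\alpha=10$, $\beta=15.5$, $\gamma=0.35$ of Ahamed *et al.* [2011], we have $H(k)=1.35k^2-8.1775k+11.3975$. Hence

$$
k_*\approx2.174,\qquad \lambda\approx3.524,\qquad \Omega\approx2.964,\qquad \mu\approx0.109,\qquad e^{-2\pi\lambda/\Omega}<10^{-3}.
$$

Both theorems therefore apply to these linear elements.

## 5. Mechanism of Observable Chaotic Beats

We prove Theorem 1 by arranging two near-grazing switchings in each period of a resonant beat pattern. One of them locks the phase of the self-oscillation, and the other stretches and folds its amplitude. The local analysis is in the spirit of the discontinuity maps of Nordmark [1991]. The final rescaling is of the kind used by Mora & Viana [1993].

### 5.1. A single switching

Consider

$$
\frac{dX}{d\tau}=\tau+\mathcal N_D(X). \tag{6}
$$

Suppose a solution equals $\tau^2/2-h$ before it enters $X<0$ and later returns to $X>0$. It then leaves as $\tau^2/2-h-J(h)$, where $J(h)=-\int\mathcal N_D(X)\,d\tau$. Write $\tau_0=\sqrt{2h}$.

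**Lemma 1.** *(a) For $0<h<1/2$, let $\tau_1>0$ solve*

$$
(1+\tau_1)e^{-\tau_1}=(1-\tau_0)e^{\tau_0}. \tag{7}
$$

*If $\tau_1+1<D$, then $J(h)=\tau_1^2/2-h$.*

*(b) For large $D$ there is $h_*=O(D^2)$ with $J'(h_*)=1/\mu$ and $J_*:=J(h_*)=O(D^2)$. Moreover $J''$ and $J'''$ are $O(D^{-2})$ on $|h-h_*|\le D$.*

*In both cases every crossing of $X=0$ or $X=-D$ is transversal.*

*Proof.* After the entry time $-\tau_0$ the solution is

$$
X=-\tau-1+(1-\tau_0)e^{\tau+\tau_0}.
$$

In case (a) it stays above $-\tau_1-1>-D$ and returns to zero at $\tau_1$, with velocity $\tau_1$.

For (b) put $\tau_0=Dp$, with $p$ in a compact subset of $(0,\infty)$. The solution reaches $-D$ after a time $T_1$ given by

$$
(\tau_0-1)(e^{T_1}-1)+T_1=D.
$$

Below $-D$ it is a parabola centred at $\tau=D$, so it regains this level at $\tau_2=2D+\tau_0-T_1$. It reaches zero after a further time $T_2$ given by

$$
(\tau_2+1-D)e^{T_2}=\tau_2+1+T_2 .
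$$

The four crossing velocities are nonzero and of order $D$. Divide both equations by $D$. The implicit function theorem shows that $T_1,T_2$ are analytic in $(p,1/D)$, with $e^{T_1}=1+1/p$ and $e^{T_2}=(2+p)/(1+p)$ at $1/D=0$. Therefore

$$
J(h)=\tfrac12\left[(\tau_2+T_2)^2-\tau_0^2\right]=D^2\mathcal J(h/D^2,1/D),\qquad \mathcal J(u,0)=2+2\sqrt{2u},
$$

with $\mathcal J$ analytic. At $(2\mu^2,0)$ we have $\mathcal J_u=1/\mu$ and $\mathcal J_{uu}\ne0$. This gives $h_*$ and the stated bounds. ∎

### 5.2. The map over two beats

Fix a large even $n$ and put $\theta=\omega t/(n+1)$. Shift time so that the forced term in (3) is $-\sin(n+1)\theta$. If $\zeta=ie^{i(n-1)\theta}$ and $s=0$, then

$$
v=m-G(\theta),\qquad G(\theta)=2\sin n\theta\cos\theta .
$$

Take $m=\max G$. Since $m\ge2\cos(\pi/2n)$, a maximum point lies within $\pi/2n$ of $0$ or $\pi$. Also $G(\pi-\theta)=G(\theta)$, and $G$ is odd and strictly log-concave on $(0,\pi/2n]$. So there are exactly two maximum points per period, $\theta_1$ and $\theta_2=\pi-\theta_1$. They have the same curvature $K=-G''(\theta_j)>0$.

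The equation $n\cot n\theta_1=\tan\theta_1$ gives $n\theta_1=\pi/2+O(n^{-2})$. With $E_j=e^{i(n-1)\theta_j}$ we get

$$
E_2\bar E_1=e^{i\psi},\qquad \psi=\pi-2(n-1)\theta_1=\pi/n+O(n^{-2}). \tag{8}
$$

Introduce parameters $\varepsilon>0$, $D>0$ and $d\in\mathbb C$ by

$$
\varepsilon=\frac{\omega}{(n+1)M},\qquad \eta=\varepsilon^2KD,\qquad \frac{(n+1)\nu}{\omega}=i(n-1)-\frac{i\varepsilon^2Kd}{2\pi}.
$$

Since $\sigma'(k_*)\neq0$, the last equation determines $(k,\omega)$ analytically in terms of $\varepsilon^2d$. Rescale the variables by

$$
\zeta=e^{i(n-1)\theta}(i+\varepsilon^2KB),\qquad s=\varepsilon^2KS,\qquad v=\varepsilon^2KX,
$$

and put $\ell=(n+1)\lambda/\omega$. Then (3) becomes

$$
\begin{aligned}
X&=\frac{m-G(\theta)}{\varepsilon^2K}+\operatorname{Re}\bigl(e^{i(n-1)\theta}B\bigr)+S,\\
\frac{dB}{d\theta}&=\frac d{2\pi}(1-i\varepsilon^2KB)+\frac{2r}{\varepsilon}e^{-i(n-1)\theta}\mathcal N_D(X),\\
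\frac{dS}{d\theta}&=-\ell S+\frac{1+\mu}{\varepsilon}\mathcal N_D(X).
\end{aligned}\tag{9}
$$

We study the map from $\theta=-\pi/2$ to $3\pi/2$. In the limiting formulas below, $r$, $\mu$ and $\ell$ take their values at $\varepsilon=0$.

To choose coordinates, extend a state by the limiting free flow $B_\theta=d/2\pi$, $S_\theta=-\ell S$. Use the three numbers $p_j=-\operatorname{Re}(E_jB(\theta_j))$ and $S=S(\theta_1)$. Similarly replace $d$ by $d_j=-\operatorname{Re}(E_jd)$. Both changes are invertible because $\sin\psi\ne0$. Finally put

$$
\mu_\pm=-\operatorname{Re}(2re^{\pm i\psi}),\qquad e_1=e^{-\ell(\pi-2\theta_1)},\qquad e_2=e^{-\ell(\pi+2\theta_1)} .
$$

**Lemma 2.** *As $\varepsilon\to0$, the period map of (9) converges to*

$$
\begin{aligned}
\bar p_1&=p_1-\mu J_1-\mu_-J_2+d_1,\\
\bar p_2&=p_2-\mu_+J_1-\mu J_2+d_2,\\
\bar S&=e_2\bigl(S_1-(1+\mu)J_2\bigr),
\end{aligned}\tag{10}
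$$

*where*

$$
J_1=J(p_1-S),\qquad S_1=e_1\bigl(S-(1+\mu)J_1\bigr),\qquad J_2=J(p_2-\mu_+J_1-S_1).
$$

*The convergence holds with all derivatives in the state and in $(d_1,d_2,D)$, on compact sets where both passages are as in Lemma 1.*

*Proof.* Put $\theta=\theta_j+\varepsilon\tau$ with $|\tau|\le\tau_*$. The first term of $X$ is analytic in $(\varepsilon,\tau)$ and equals $\tau^2/2$ at $\varepsilon=0$. In the time $\tau$, system (9) is thus piecewise analytic up to $\varepsilon=0$. There it reads

$$
B_\tau=2r\bar E_j\mathcal N_D(X),\qquad S_\tau=(1+\mu)\mathcal N_D(X).
$$

Since $2\operatorname{Re}r+1+\mu=1$, the variable $X$ obeys (6), with incoming value $h=-\operatorname{Re}(E_jB)-S$. The passage changes $B$ by $-2r\bar E_jJ(h)$ and $S$ by $-(1+\mu)J(h)$. Its crossings are transversal, so it depends analytically on $\varepsilon$ and the data.

The function $m-G$ is bounded below by a multiple of the squared distance to $\{\theta_1,\theta_2\}$. For a large fixed $\tau_*$ we therefore have $X>0$ outside the two windows. The flow there is linear and analytic in $\varepsilon$. Composing the pieces gives (10). ∎

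### 5.3. Reduction to one dimension

By (8), $\mu_\pm\to\mu$ as $n\to\infty$, and

$$
\Gamma:=\mu-\frac{\mu_+\mu_-}{\mu}=\frac{4|r|^2\sin^2\psi}{\mu}
$$

is of exact order $n^{-2}$. Put $L=\Gamma\log(1/\Gamma)$. With a new parameter $\delta$, choose

$$
D=n^2,\qquad d_2=\mu J_*,\qquad d_1=\mu_-J_*+\Gamma J(\tfrac12-L)+L(1-\delta), \tag{11}
$$

and use the coordinates

$$
p_1=\tfrac12-Lu_1,\qquad p_2=h_*+Lu_2,\qquad S=L^2u_3 .
$$

**Lemma 3.** *As $n\to\infty$, the map (10) converges to*

$$
(u_1,u_2,u_3)\mapsto\bigl(F_\delta(u_1)+u_2,\,0,\,0\bigr),\qquad F_\delta(u)=\delta+u-1-\log u. \tag{12}
$$

*The convergence is $C^3$ in $(u_1,u_2,u_3,\delta)$ on compact subsets of $\{u_1>0\}$.*

*Proof.* Let $\Theta(l)>0$ solve $\Theta-\log(1+\Theta)=l$. The derivative of $\Theta^2/2$ is $1+\Theta$, which is asymptotic to $l$ as $l\to\infty$. Its higher derivatives are bounded for $l\ge1$.

For $h=\frac12-Lu$, Eq. (7) gives $\tau_1=\Theta(l)$ with $l=\log(1/L)-1-\log u+O(L)$. Thus $\tau_1=O(\log n)$ and Lemma 1(a) applies. Since $\log(1/L)\sim\log(1/\Gamma)$, Taylor's formula gives

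$$
\frac\Gamma L\left[J(\tfrac12-Lu)-J(\tfrac12-L)\right]\to-\log u\quad\text{in }C^3. \tag{13}
$$

Also $J_1=O(\log^2n)$ in $C^3$.

The argument of $J_2$ is $h_*+h'$, where $h'=Lu_2-\mu_+J_1-S_1=O(\log^2n)$. By Lemma 1(b),

$$
J_2=J_*+h'/\mu+\mathcal R,\qquad \mathcal R=O(n^{-4}\log^6n)\quad\text{in }C^3 .
$$

Substituting this and (11) into (10) gives

$$
\begin{aligned}
\bar u_1&=u_1+\frac\Gamma L\left[J_1-J(\tfrac12-L)\right]-1+\delta+\frac{\mu_-}{\mu}u_2-\frac{\mu_-}{\mu}\,\frac{S_1-\mu\mathcal R}{L},\\
\bar u_2&=\frac{S_1-\mu\mathcal R}{L},\qquad \bar u_3=\frac{\bar S}{L^2}.
\end{aligned}
$$

Because $\ell=(n-1)\lambda/\Omega$, both $S_1$ and $\bar S$ are exponentially small in $n$, together with their derivatives. Also $\mathcal R/L\to0$. Now apply (13) with $u=u_1+Lu_3$. ∎

**Lemma 4.** *After affine changes of the coordinates and of $\delta$, depending on $N$, the $(N+2)$-th iterate of (12) converges as $N\to\infty$ to*

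$$
(x_1,x_2,x_3)\mapsto(\Phi_c,0,0),\qquad \Phi_c=c-x_1^2+x_2/100. \tag{14}
$$

*The convergence holds with all derivatives on bounded sets of $(x_1,x_2,x_3,c)$.*

*Proof.* For $0\le\delta\le\frac12$ define $U_0=1$, and define $U_{j+1}>1$ by $F_\delta(U_{j+1})=U_j$. Then

$$
U_{j+1}-U_j=1-\delta+\log U_{j+1}\ge\tfrac12,
$$

so $U_j\ge1+j/2$.

The quantity $F_\delta(\delta)=2\delta-1-\log\delta$ tends to infinity as $\delta\to0$ and equals $\log2<1$ at $\delta=\frac12$. Hence $F_\delta(\delta)=U_N$ for some $\delta=\delta_N$, and necessarily $\delta_N\le e^{-N/2}$. At this parameter

$$
P:=(F_\delta^N)'(U_N)=\prod_{j=1}^N\Bigl(1-\frac1{U_j}\Bigr)\in\Bigl[\frac2{(N+1)(N+2)},\,1\Bigr].
$$

Put $\rho_N=2\delta_N/P$, which is exponentially small, and set

$$
u_1=1+\rho_Nx_1,\qquad u_2=-\frac{\rho_N^2x_2}{200},\qquad u_3=x_3,\qquad \delta=\delta_N-\frac{\rho_N^2c}{2}.
$$

The first and second images of $u_1$ are

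$$
\delta_N\Bigl[1-\frac{\rho_N}{P}\bigl(\Phi_c+O(\rho_N)\bigr)\Bigr]\qquad\text{and}\qquad U_N+\frac{\rho_N}{P}\Phi_c+O\Bigl(\frac{\rho_N^2}{P^2}\Bigr).
$$

For complex $u$ with $\operatorname{Re}u\ge1$ we have $|F_\delta'(u)|\le1$. So $F^N_\delta(u)$ is holomorphic and within $\frac12$ of $1$ on the polydisc $|u-U_N|\le\frac14$, $|\delta-\delta_N|\le\frac1{4N}$. By Cauchy's estimates, the $(N+2)$-th image of $u_1$ is

$$
1+\rho_N\Phi_c+O\bigl(\rho_N^2(P^{-2}+N)\bigr).
$$

Since $\rho_N(P^{-2}+N)\to0$, the rescaled maps converge. The estimates hold on bounded complex sets, so the derivatives converge too. ∎

### 5.4. Proof of Theorem 1

An *SRB measure* is an invariant probability measure with a positive Lyapunov exponent almost everywhere and absolutely continuous conditional measures on unstable manifolds. We use the main theorem of Wang & Young [2008], restated as Theorem 1 of Lin & Young [2010].

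> Let $\mathcal I$ be a compact interval, $\mathcal D$ a closed disc, and $\Phi_c:\mathcal I\times\mathcal D\to\operatorname{int}\mathcal I$ a $C^3$ family. Suppose that at $c=c_*$: (C1) $\Phi_c(\cdot,0)$ is a Misiurewicz map; (C2) each critical value, and the continuation of the point with the same itinerary, have different derivatives in $c$; (C3) at each critical point $\Phi_c$ has a nonzero derivative along $\mathcal D$. Then every family of embeddings of $\mathcal I\times\mathcal D$ into itself that is sufficiently $C^3$-close to $(\Phi_c,0)$ has an SRB measure for a set of $c$ of positive measure.

Take (14) with $\mathcal I=[-1.6,1.6]$ and $\mathcal D$ the unit disc. Let $c$ range over a short interval about the real root $c_*\approx1.544$ of $c^3-2c^2+2c-2$.

At $c_*$ the critical orbit is $0\mapsto c\mapsto-x_*\mapsto x_*$, where $x_*\approx0.839$ is the positive fixed point. This point is repelling, so the quadratic map is Misiurewicz and (C1) holds. The continuation in (C2) is $\sqrt{c+x_*(c)}$. It exceeds $1$, and $x_*'=1/(1+2x_*)<1$, so its derivative is less than $1$. The critical value has derivative $1$, which gives (C2). Condition (C3) is immediate.

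Choose first $N$ large, then $n$ large, and then $\varepsilon$ small. By Lemmas 4, 3 and 2, the $(N+2)$-th iterate $T_c$ of the exact period map is as $C^3$-close to (14) as we wish. It is an embedding, because it is a flow map with transversal switchings. It maps $\mathcal I\times\mathcal D$ into its interior. Hence $T_c$ has an SRB measure for a set of $c$ of positive measure.

The limit map has rank one, so $T_c$ contracts all two-dimensional areas. The second and third exponents are therefore negative. For an SRB measure without zero exponents, the stable manifolds of its typical points fill a set of positive volume [Pugh & Shub, 1989]. Orbits on such a manifold converge exponentially to the typical orbit and have the same exponents [Ruelle, 1979]. Thus a set of positive volume in $\mathcal I\times\mathcal D$ has a positive exponent.

The $C^3$-closeness persists under small changes of $(d_2,\varepsilon,D,m)$. Together with $c$, these are local coordinates for $(k,\omega,M,\eta,m)$, and hence for $(a-\xi,b-\xi,f,\omega,C)$. The set of parameters and trapped states with a positive exponent is a Borel set. By Fubini's theorem it has positive measure. Now regard $C$ as a state variable, and let $\mathcal U$ be the union of the interiors of the trapping regions over an interval of $C$. A second application of Fubini's theorem gives (ii).

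Along every solution from $\mathcal U$ we have $\zeta=ie^{i(n-1)\theta}+O(\varepsilon^2)$ and $s=O(\varepsilon^2)$, and the memristor switches near both $\theta_1$ and $\theta_2$. The factors $i\omega(k+i\omega)$ and $\nu(k+\nu)$ in (4) both equal $i\Omega(k_*+i\Omega)+O(1/n)$. So $y$ is a constant multiple of $\cos\theta\cos(n\theta+\varphi)+O(1/n)+O(\varepsilon^2)$. This proves (i). ∎

## 6. Mechanism of Prescribed Beats

For Theorem 2 we use orbits that graze the threshold and then stay just inside the OFF region for a time of order one. Such unstable segments (canards) are a classical source of symbolic dynamics [Levinson, 1949; Pokrovskii *et al.*, 2008]. Here their duration sets the amplitude of the subsequent beats.

Take $m=2$ in (3), and now write $B=-\zeta e^{-\nu t}$. Then $\dot B=-2re^{-\nu t}I$, so $B$ is constant along free motion. With $V=(\alpha Y+M-k)/A$ we have

$$
\dot v=V-kv\quad(v\ge0),\qquad \dot v=V+(M-k)v\quad(-\eta\le v\le0). \tag{15}
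$$

The derivative $\dot V=\alpha y/A$ is given by (4). The term $I$ enters only the first equation of (2). The other two coordinates, suitably shifted and scaled, therefore obey linear equations driven by $v$ and independent of $M$.

### 6.1. The reference motion

Consider (3) at $k=k_*$, $\omega=\Omega$. The free solution $B=1$, $s=0$ grazes $v=0$ at $t=0$. Continue it under the constraint $v\equiv0$, that is, with $I=-V$. Since $V(0)=0$ and $\dot V(0)=2\Omega^2$,

$$
\begin{gathered}
B=1+2r\Omega^2t^2+O(t^3),\qquad |B|=1-\mu\Omega^2t^2+O(t^3),\\
s=-(1+\mu)\Omega^2t^2+O(t^3).
\end{gathered}\tag{16}
$$

Define small times $t_1<t_0$ by $1-|B(t_1)|=\Delta/4$ and $1-|B(t_0)|=4\Delta$.

Since $\operatorname{Re}(-r)>0$, we can fix a closed sector $\mathcal K$ about the direction $-r$, lying strictly inside the right half-plane. By (5) we can fix $t_*<2\pi/\Omega$ with $(1+\mu)e^{-\lambda t_*}<\mu$. We then choose $\Delta$, $\varepsilon_1$ and $1/M$ small, in that order.

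Time may be shifted by multiples of $2\pi/\omega$. An arc of states at time $-t_0$, parametrized by $p\in[0,1]$, is called *admissible* if:

1. $|B-1|+|s|\le\iota$ along the arc.
2. The increments from $p$ to $p'>p$ satisfy $0\ne\delta B\in\mathcal K$ and $|\delta s|\le\iota|\delta B|$.
3. The minimum of the free solution $v$ on $[-t_0,2t_0]$ is $0$ for $p=0$, and at most $-h_0$ for $p=1$.

The constants $\iota=O(\sqrt{\varepsilon_1})$ and $h_0>0$ are fixed in Step 3 below and do not depend on $M$. A short segment with $s=0$, starting at a grazing state and pointing in the direction $-r$, is admissible.

### 6.2. Proof of Theorem 2

Fix a target $R\in[1-2\Delta,1-\Delta]$. We show that every admissible arc has a subarc that is reset to amplitude near $R$ and later becomes admissible again.

*Step 1: every switching duration occurs.* Let $\eta_1=\min(\eta,t_0^2)$. On $[-t_0,2t_0]$, as long as $v\ge-\eta_1$, Eq. (15) and the linear equations driven by $v$ give

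$$
v=O(t_0^2),\qquad V=O(t_0),\qquad \Omega^2\le\dot V\le3\Omega^2 .
$$

Initially $\dot v<0$, and at any zero of $\dot v$ we have $\ddot v=\dot V>0$. So there is at most one such zero $t(p)$, and it depends continuously on $p$. By (15), $v\ge-O(1/M)$ at that time, and hence also before it.

Let $\mathcal O$ be the relatively open set of $p$ for which this zero occurs before time $t_0$ and before $v$ reaches $-\eta_1$. It contains $p=0$, where $t(0)=O(\iota)$.

The orbit with $p=1$ enters $v<0$ with a negative velocity bounded away from zero independently of $M$. For large $M$ it then has $\ddot v=\dot V+(M-k)\dot v<0$ until it reaches $-\eta_1$. So $1\notin\mathcal O$.

At the end of the component of $\mathcal O$ containing $0$, the bound $v\ge-O(1/M)$ still holds. Therefore $t(p)=t_0$ there. We obtain a subarc on which $t(p)$ stays in $[t_1,t_0]$ and takes every value in this interval.

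On this subarc the entry time is $O(\sqrt\iota)$. After $t(p)$ we have $\ddot v\ge\Omega^2+(M-k)\dot v$, so the orbit exits within a time $O(M^{-1}\log M)$. Between entry and exit $|v|=O(1/M)$. The exit state therefore differs from the reference motion at time $t(p)$ by $O(\sqrt\iota)+o(1)$ as $M\to\infty$. In particular the outgoing values of $|B|$ cover $[1-3\Delta,1-\Delta/2]$.

*Step 2: the direction of the arc is restored.* Compare two orbits $p<p'$ of this subarc. By (3),

$$
\delta v(t)=\delta v_{\rm free}(t)+\int_{-t_0}^t\mathcal G(t-t')\,\delta I(t')\,dt',\qquad \mathcal G(t)=\operatorname{Re}(2re^{\nu t})+(1+\mu)e^{-\lambda t}.
$$

Since $\mathcal G(0)=1$, we have $\mathcal G>0$ on $[0,3t_0]$. Condition 2 gives $\delta v_{\rm free}\le-c_0|\delta B_{\rm in}|$ for some $c_0>0$. Monotonicity of $\mathcal N_\eta$ gives $\delta I\le0$ wherever $\delta v\le0$. So $\delta v$ can have no first zero, and $\delta v\le-c_0|\delta B_{\rm in}|$ throughout.

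Both orbits are in the OFF region on $[t_1/2,t_1]$. Hence

$$
\int|\delta I|\,dt\ge\tfrac12c_0Mt_1|\delta B_{\rm in}|,\qquad \delta B_{\rm out}=\delta B_{\rm in}+2r\int e^{-\nu t}|\delta I|\,dt .
$$

For large $M$ the integral term dominates. Thus $\delta B_{\rm out}$ lies within an angle $O(t_0)$ of $r$, and $|\delta s_{\rm out}|=O(|\delta B_{\rm out}|)$.

The outgoing arc can therefore be parametrized by increasing $|B|$, and its increments then lie within an angle $O(t_0)$ of $-r$. Keep the part on which $\bigl||B|-R\bigr|\le\varepsilon_0/2$.

*Step 3: regrowth gives an admissible arc.* Consider the free continuation after the exit. Up to time $t_*$ it satisfies $v=2-2\cos\Omega t+O(t_0^2)$ in $C^2$. It is therefore convex and increasing for a time independent of $t_0$, and positive on the rest of this interval.

By (16) and the choice of $t_*$, we have $|s(t_*)|\le\vartheta(1-|B|)$ with a fixed $\vartheta<1$. Afterwards

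$$
v\ge1-|B|e^{\sigma t}-|s(t_*)|e^{-\lambda(t-t_*)} .
$$

So the next contact with $v=0$ cannot occur until $s$ is exponentially small in $1/\sigma$ and $|\zeta|\ge1-|s|$.

On the other hand, every beat contains a time with $\cos\omega t=1$ and $\arg(-\zeta)=O(\varepsilon_1)$. During one beat $|\zeta|$ grows by a factor $1+O(\varepsilon_1)$. Hence the next contact does occur, and it has $|\zeta|=1+O(\varepsilon_1)$. Its time is

$$
t_c=\sigma^{-1}\bigl(\log(1/|B|)+O(\varepsilon_1)\bigr). \tag{17}
$$

The equation $v(t_c)=0$ forces $\zeta(t_c)=-1+O(\sqrt{\varepsilon_1})$ and $t_c=2\pi l/\omega+O(\sqrt{\varepsilon_1})$ for some integer $l$. These estimates fix $\iota$, and their constants do not depend on the incoming arc.

By Step 2, a point of the arc with larger $|B|$ has a smaller free value of $v$ at the time $t_c$. The difference is at least a constant times the difference in $|B|$. Thus $l$ is a nonincreasing function of $|B|$.

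By (17), $l$ takes at most $N_0=O(1/\sigma)$ values. For $\varepsilon_1\ll\varepsilon_0$, its value at the lowest point of the arc is not taken where $|B|\ge R$. Some other level set of $l$ is therefore an interval of length at least $\varepsilon_0/(2N_0)$ in $|B|$.

At the lower end of this interval, the free minimum near $2\pi l/\omega$ is zero by continuity. At its midpoint that minimum is at most $-h_0$, with $h_0>0$ independent of $M$. No orbit between these two has an earlier contact. Shifting time by $2\pi l/\omega$ gives conditions 1 and 3.

The shift rotates $\delta B$ by an angle $O(t_0^2)$, because the old and new arguments of $B$ are both $O(t_0^2)$. Meanwhile $|\delta s|/|\delta B|$ has become exponentially small in $1/\sigma$. So condition 2 holds as well.

*Step 4: iteration.* Apply Steps 1–3 with $R=R_1,R_2,\ldots$ in turn. This gives nested closed subarcs of the initial arc. A point of their intersection yields the required solution. All thresholds on $M$ are independent of the sequence and locally uniform in $(k,\omega,f)$. ∎

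## 7. Conclusion

The driven memristive Chua's circuit has chaotic beats for sets of parameters and initial states of positive measure. The beats can be arbitrarily slow relative to the carrier, and their collapses arbitrarily deep. In an open range of parameters the circuit also realises every sequence of restarting amplitudes from an interval, to a prescribed accuracy.

The results are asymptotic in the memristor parameters. They require $b-\xi$ near $k_*/\alpha-1$, which is about $-0.783$ for the standard linear elements, and a strongly negative $a-\xi$. Theorem 1 also requires a large drive. The orbits of Theorem 2 are not claimed to be attracting. Whether the particular parameter point simulated by Ahamed *et al.* [2011] is chaotic remains open.
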